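\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ltheo}{Theorem}
\renewcommand{\theltheo}{\Alph{ltheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\diff}{\mathrm{Diff}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\godd}{g_{\mathrm{odd}}}
\newcommand{\geven}{g_{\mathrm{even}}}
\let\epsi\varepsilon

\title{Minimal spheres and deformations of open $3$-manifolds\\
of uniformly positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

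\begin{abstract}
Bessi\`eres, Besson, Maillot and Marques showed that on an orientable
$3$-manifold, the complete metrics with bounded geometry and scalar curvature
at least $1$ form a path-connected moduli space. We give a short proof. Like
theirs, it starts from the closed case. It uses area-minimising spheres in place
of Ricci flow with surgery on open manifolds, and it needs no control on the
geometry of connected sums.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Earlier results}

\emph{All $3$-manifolds below are smooth and orientable, and have no boundary
unless we say otherwise.} We write $R$ for scalar curvature and $\cR_+(N)$ for
the space of metrics with $R>0$ on a closed manifold $N$. In dimension three,
Ricci flow has settled both the existence of such metrics and their uniqueness
up to deformation.

\begin{theo}\label{thm:closed}
Let $N$ be a closed connected $3$-manifold.
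\begin{enumerate}[(a)]
\item \emph{(Perelman~\cite{Per}, Gromov--Lawson~\cite{GL}.)} The space
$\cR_+(N)$ is non-empty exactly when each prime summand of $N$ is a spherical
space form or $S^2\times S^1$.
\item \emph{(Marques~\cite{Mar}.)} In that case $\cR_+(N)/\diff(N)$ is
path-connected.
\end{enumerate}
\end{theo}

The open $3$-manifolds which carry a complete metric with $R\ge1$ were classified
by Bessi\`eres, Besson and Maillot~\cite{BBM} under the assumption of
\emph{bounded geometry}, meaning that the sectional curvature is bounded and the
injectivity radius is positive. For this they constructed a Ricci flow with
surgery on open manifolds. Gromov~\cite[\S3.10.2]{Gro} and Wang~\cite{Wan} later
removed that assumption, using minimal surfaces and $\mu$-bubbles.

Part~(b) was extended to open manifolds by Bessi\`eres, Besson, Maillot and
Marques~\cite{BBMM}. Their proof, the only one we know of, rests on the flow
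of~\cite{BBM}.

\subsection{Main result}

Let $\cR_1^{bg}(M)$ be the space of complete metrics on $M$ with $R\ge1$ and
bounded geometry, with the $C^\infty_{loc}$ topology. We reprove the main theorem
of~\cite{BBMM}, in the precise form established there.

\begin{theo}\label{thm:main}
Let $M$ be a connected $3$-manifold and let $g,g'\in\cR_1^{bg}(M)$. There are a
diffeomorphism $\Phi$ of $M$ and a continuous path in $\cR_1^{bg}(M)$ from $g$ to
$\Phi^*g'$. In particular, $\cR_1^{bg}(M)/\diff(M)$ is path-connected whenever it
is non-empty.
\end{theo}

The proof shares two inputs with~\cite{BBMM}: Theorem~\ref{thm:closed}, and the
Gromov--Lawson construction for paths of metrics. Its other main input is the
existence and regularity theory for minimising surfaces. No result
of~\cite{BBM} or~\cite{BBMM} is used.

\subsection{Strategy of proof}

We keep the outline of~\cite[Section~4]{BBMM}. If round cylindrical necks cut $M$
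into compact pieces, Marques' theorem can be applied to each piece. Two metrics
with different systems of necks are compared through a third metric which has
both. The difficulties are to create the necks and to keep the geometry bounded.
In~\cite{BBMM} this takes a backward induction on the surgery times of the flow,
together with uniform estimates for paths of infinite connected sums. We replace
this by three observations.

First, a stable minimal sphere can be made into a neck by stretching the metric
in the normal direction. The deformation is local, and one formula, linear in the
stretching parameter, gives its scalar curvature.

Second, although $(M,g)$ may contain no closed minimal surface, a slowly varying
conformal factor creates enough stable minimal spheres to separate any compact
set from infinity. The $\mu$-bubbles of $g$ are not minimal, and serve only as
competitors of bounded area.

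Third, bounded geometry along the path requires no estimates. All our deformations
are made of compactly supported ones. These can be performed one at a time, in
such an order that each metric before the last equals $g$ near infinity. We
therefore do not recover the uniform bounds of~\cite[Theorem~B]{BBMM}, which are
not part of Theorem~\ref{thm:main}.

\subsection{Main technical results}

\begin{defi}
A metric, complete or not, is \emph{admissible} if $R>1$ everywhere. An
\emph{admissible path} is a $C^\infty_{loc}$-continuous path of admissible
metrics. It is \emph{supported in} a set $B$ if it is constant outside $B$.
\end{defi}

We borrow the next term from~\cite{BBMM}, but fix the radius. A finite union of
disjoint spheres is \emph{straight} if each of them is the slice $S^2\times\{0\}$
of a neighbourhood isometric to $S^2\times(-\delta,\delta)$, where $S^2$ is the
unit sphere. For boundary spheres we use $S^2\times[0,\delta)$. Note that $R=2$
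on such a neighbourhood. If $W$ is a compact $3$-manifold bounded by spheres,
$\widehat W$ denotes the closed manifold obtained by capping them with balls.

\begin{ltheo}\label{thm:A}
Let $W$ be a compact $3$-manifold with boundary, and let $k$ be a metric defined
near $\partial W$ for which $\partial W$ is straight.
\begin{enumerate}[(i)]
\item If $\cR_+(\widehat W)\neq\emptyset$, then some admissible metric on $W$
equals $k$ near $\partial W$.
\item If $k_0,k_1$ are two such metrics, there are a diffeomorphism $\psi$ of $W$,
equal to the identity near $\partial W$, and an admissible path from $k_0$ to
$\psi^*k_1$ supported in a compact subset of $\Int W$.
\end{enumerate}
\end{ltheo}

\begin{ltheo}\label{thm:B}
Let $(M,g)$ be a complete, connected, non-compact $3$-manifold with bounded
geometry and $R\ge2$, and let $K\subset M$ be compact. There are a compact domain
$\Omega\supset K$ and an admissible path, supported in a compact subset of
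$M\setminus K$, from $g$ to a metric for which $\partial\Omega$ is straight.
\end{ltheo}

Section~\ref{sec:stable} shows how to straighten a stable minimal sphere.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A}
and~\ref{sec:B}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:main}. Appendix~\ref{sec:app} deals with orientations in
Marques' theorem.

\section{Stable minimal spheres}\label{sec:stable}

\subsection{Three formulas}

For a surface $S$ with unit normal $\nu$ in a Riemannian $3$-manifold, let $A$ be
the second fundamental form, $H=\operatorname{div}_S\nu$ the mean curvature and
$\kappa$ the Gauss curvature. Under a conformal change $\hat g=v^{-2}g$,
\begin{equation}\label{eq:conf}
\hat R=v^2R+4v\Delta v-6|\nabla v|^2,\qquad \hat H=vH-2\,\partial_\nu v .
\end{equation}
If $S$ moves with normal speed $u$, the variation formula for $H$ and the Gauss
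equation give
\begin{equation}\label{eq:var}
\dot H=-\Delta_S u-\tfrac12\bigl(R-2\kappa+|A|^2+H^2\bigr)u .
\end{equation}
A closed two-sided minimal surface is \emph{stable} if the operator on the right
is non-negative.

For a metric $q$ and a positive function $u$ on $S$, put
\[
P(q,u)=2\kappa_q-2\,\frac{\Delta_q u}{u}.
\]
Consider a metric $q_t+u_t^2\,dt^2$ on the product of $S$ with an interval.
Applied to the slices, \eqref{eq:var} reads
$R=P-|A|^2-H^2-2u^{-1}\partial_tH$. Dividing $u$ by $\sqrt{w}$, where $w=w(t)>0$,
leaves $P$ unchanged and multiplies $A$ and $H$ by $\sqrt w$. Hence the metric
$q_t+w^{-1}u_t^2\,dt^2$ has scalar curvature
\begin{equation}\label{eq:stretch}
R^w=(1-w)P+wR-w'\,\frac Hu ,
\end{equation}
where $P$, $R$, $H$ and $u$ refer to the original metric.

\subsection{Straightening}

\begin{lem}\label{lem:straight}
Let $S$ be an embedded stable minimal sphere for an admissible metric $g$. There
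is an admissible path, supported in an arbitrarily small neighbourhood of $S$,
from $g$ to a metric for which $S$ is straight.
\end{lem}

Step~1 below is due to Mantoulidis and Schoen~\cite{MS}, and Step~3 uses the
slow variation principle of~\cite{GL}. For related deformations of metrics with
minimal boundary, see B\"ar--Hanke~\cite{BH}, who also use logarithmic cutoffs,
and Frenck--Kazaras~\cite{FK}.

\begin{proof}
Let $\cP$ be the space of pairs $(q,u)$ on $S$ with $P(q,u)>1$. Let $q_0$ be the
induced metric and $u_0>0$ a first eigenfunction of the operator
in~\eqref{eq:var}. By stability $P(q_0,u_0)\ge R+|A|^2$, so $(q_0,u_0)\in\cP$.

\medskip\noindent
\emph{Step 1. There is a smooth path $p:[0,1]\to\cP$ from $(q_0,u_0)$ to
$(q_*,1)$, where $q_*$ has Gauss curvature $1$.}

By uniformisation, write $q_0=e^{2f}q_*$, and let $u_0=e^\varphi$. Then
\[
P(e^{2sf}q_*,e^{s\varphi})
=2e^{-2sf}\bigl(1-s\Delta_{q_*}(f+\varphi)-s^2|d\varphi|_{q_*}^2\bigr).
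\]
The bracket is concave in $s$ and positive for $s=0$ and $s=1$. So $P>0$ for
$s\in[0,1]$, and $P>1$ at both ends. Since $P(\theta q,u)=P(q,u)/\theta$ for a
constant $\theta>0$, we can make $P>1$ throughout by rescaling the metrics by a
factor $\theta(s)$ with $\theta(0)=\theta(1)=1$. Reversing this path gives $p$.

\medskip\noindent
\emph{Step 2. Stretching.}

Let $t$ be the signed distance to $S$ divided by a positive extension of $u_0$.
The flow of $\nabla t/|\nabla t|^2$ identifies a neighbourhood of $S$ with
$S\times[-t_0,t_0]$. In these coordinates $g=q_t+u_t^2\,dt^2$, with the given
pair $(q_0,u_0)$ at $t=0$. For small $t_0$ there are $\eta,C>0$ such that on this
neighbourhood
\[
P\ge1+2\eta,\qquad R\ge1+2\eta,\qquad |H/u|\le C|t| ,
\]
the last inequality because $S$ is minimal. Since $\int_0^{t_0}dt/t=\infty$,
there is a smooth function $w_0:[-t_0,t_0]\to[0,1]$ which equals $1$ near
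$\pm t_0$, vanishes on some interval $[-\delta,\delta]$, and satisfies
$|t\,w_0'|\le\eta/C$. For $\lambda\in(0,1]$ put
\[
w_\lambda=\lambda+(1-\lambda)w_0,\qquad
g^\lambda=q_t+w_\lambda^{-1}u_t^2\,dt^2 .
\]
By~\eqref{eq:stretch}, each $g^\lambda$ has scalar curvature at least $1+\eta$.
Moreover $g^1=g$, and $g^\lambda=g$ near $t=\pm t_0$.

\medskip\noindent
\emph{Step 3. Rounding.}

We deform the curve $t\mapsto(q_t,u_t)$, $|t|\le\delta$, through smooth curves in
$\cP$, keeping it fixed near $\pm\delta$. First reparametrise it so that it
becomes constant, equal to $p(0)$, on $[-\delta/2,\delta/2]$. Then replace this
constant piece by $t\mapsto p(s\chi(t))$, $s\in[0,1]$, where $0\le\chi\le1$ is
supported in $(-\delta/2,\delta/2)$ and equals $1$ near $0$.

This is a compact family of curves, chosen independently of $\lambda$. Thus
$\inf P>1$ over the family, and the associated metrics $q+u^2dt^2$ have uniformly
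bounded scalar curvature. By~\eqref{eq:stretch} with $w\equiv\lambda$, the metrics
$q+\lambda^{-1}u^2dt^2$ are all admissible once $\lambda$ is small. Extended by
$g^\lambda$ for $|t|\ge\delta$, they form a path from $g^\lambda$ to a metric equal
to $q_*+\lambda^{-1}dt^2$ near $S$. Step~2 joins $g$ to $g^\lambda$.
\end{proof}

\section{Compact pieces: proof of Theorem~\ref{thm:A}}\label{sec:A}

Fix a torpedo metric of radius $1$ on $\RR^3$~\cite[\S2.3]{EF}. This is a
rotationally symmetric metric with $R>0$, made of a ball (the \emph{cap})
followed by the unit cylinder $S^2\times[0,\infty)$. A \emph{torpedo ball} is the
cap together with a piece $S^2\times[0,\delta]$, $\delta>0$. We need the following
three facts about a closed connected $3$-manifold $N$ and a finite disjoint union
$D\subset N$ of closed balls.

\begin{enumerate}[(F1)]
\item If $k_0,k_1\in\cR_+(N)$, then $k_0$ is joined in $\cR_+(N)$ to $\psi^*k_1$
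for some orientation-preserving diffeomorphism $\psi$. This is Marques' theorem;
see Appendix~\ref{sec:app} for the orientation.
\item Every orientation-preserving diffeomorphism of $N$ is isotopic to one which
is the identity on $D$. This is the disc theorem~\cite[Ch.~8, \S3]{Hir}.
\item Identify each component of $D$ with a torpedo ball, and let
$\cR_+(N,D)\subset\cR_+(N)$ consist of the metrics which restrict to the torpedo
metric on $D$. This inclusion induces a bijection on path components. This is a
special case of the Gromov--Lawson--Chernysh theorem~\cite[Theorem~1.2]{EF}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $W$ is connected. Choose a collar $\partial W\times[0,\delta]$,
with coordinate $t$, on which $k$ is the product metric and, in case~(ii),
$k_0=k_1=k$. Form $\widehat W$ by attaching caps, and let $D$ be the union of the
caps and the collar. Then $\cR:=\cR_+(\widehat W,D)$ is the space of metrics on $W$
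which have $R>0$ and equal $k$ on the collar.

In case~(i), $\cR$ is non-empty by~(F3). In case~(ii), (F1) and~(F2) give a
diffeomorphism $\psi$, equal to the identity on $D$, such that $k_0$ and
$\psi^*k_1$ are joined in $\cR_+(\widehat W)$. By~(F3) they are joined by a path
$h_s$ in $\cR$.

It remains to improve $R>0$ to $R>1$. We do so by lengthening the collar and
shrinking the rest. Let $\phi:W\to[0,1]$ be a smooth function which depends only
on $t$ in the collar, vanishes for $t\le\delta/3$, and equals $1$ for
$t\ge2\delta/3$ and outside the collar. Let $\zeta(t)\ge0$ be supported in
$(0,\delta)$ and equal to $1$ on $[\delta/3,2\delta/3]$. For $h\in\cR$ and
$L,\tau\ge0$ put
\[
h[L,\tau]=e^{-2\tau\phi}\,(h+L\zeta\,dt^2).
\]
These metrics equal $k$ on a fixed neighbourhood of $\partial W$, and $h[L,0]$ has
the same scalar curvature as $h$. Outside the collar, $h[L,\tau]$ has scalar
curvature $e^{2\tau}R_h$. On the collar, by~\eqref{eq:conf}, its scalar curvature
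is at least $2-C(T)/(1+L)$ for all $\tau\in[0,T]$.

Given a compact subset of $\cR$, choose $T$ so that $e^{2T}R_h>1$ for all its
members $h$, and then $L>C(T)$. Each $h[L,T]$ is then admissible, which
proves~(i). If $h$ is itself admissible, then increasing first $L$ and then $\tau$
from zero gives an admissible path from $h$ to $h[L,T]$. For~(ii), use this path
for $h_0=k_0$, then $s\mapsto h_s[L,T]$, and then the reversed path for
$h_1=\psi^*k_1$.
\end{proof}

\section{Creating straight spheres: proof of Theorem~\ref{thm:B}}\label{sec:B}

Let $(M,g)$ and $K$ be as in Theorem~\ref{thm:B}. We orient $M$, and may assume
that $K\ne\emptyset$.

\subsection{Standard facts}

Bounded geometry enters only through the first two of the following facts.

\begin{enumerate}[(G1)]
\item There is a smooth proper function $\rho:M\to[0,\infty)$ with
$|\nabla\rho|\le1$ and $|\Delta\rho|\le1$. This holds on any complete manifold with
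Ricci curvature bounded below~\cite[Ch.~I, Theorem~4.2]{SY}.

\item \emph{Monotonicity.} There are $a,r_0>0$ such that if $S$ is a closed
embedded surface, $x\in S$, $r\le r_0$ and $|H|\le1/r$ on $S\cap B(x,r)$, then
$\area(S\cap B(x,r))\ge ar^2$. Indeed, for small $r_0$ Hessian comparison gives
$\Delta_S(d^2/2)\ge2-3d/r$ there, where $d=d(x,\cdot)$. So
$e^{3s/r}s^{-2}\area(S\cap B(x,s))$ is non-decreasing for $s\le r$.

\item \emph{Minimisers in homology}~\cite{FF}, \cite[5.1.6, 5.4.15]{Fed},
\cite{Whi}. Let $X$ be a compact oriented Riemannian $3$-manifold with strictly
mean convex boundary. Only finitely many classes in $H_2(X;\ZZ)$ contain an
integral cycle whose area, counted with multiplicity, is below a given bound.
Each class contains a cycle of least area. Every such cycle is a sum, with
positive integer multiplicities, of disjoint closed connected oriented embedded
stable minimal surfaces in $\Int X$.

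\item \emph{$\mu$-bubbles}~\cite[\S5.1]{Gro}, \cite[Proposition~2.1]{Zhu},
\cite[\S3.1]{CL}. Let $Z$ be a compact Riemannian $3$-manifold whose boundary is
divided into two non-empty unions of components. Let $\mu\in C^\infty(\Int Z)$ tend
to $+\infty$ at the first and to $-\infty$ at the second. Consider the regions $E$
which contain a neighbourhood of the first and avoid a neighbourhood of the second,
and fix one of them, $E_0$. Among these regions the functional
$\area(\partial E\cap\Int Z)-\int_Z(1_E-1_{E_0})\mu$ has a minimiser with smooth
boundary.
\end{enumerate}

The next lemma is Gromov's separation argument.

\begin{lem}\label{lem:bubble}
Let $m>\pi+\min\rho$ be such that $m\pm\pi$ are regular values of $\rho$. There is
a compact domain $E$ with $\{\rho\le m-\pi\}\subset E\subset\{\rho<m+\pi\}$, each of
whose boundary components has area at most $8\pi$.
\end{lem}

\begin{proof}
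Put $\mu=-\tan\frac{\rho-m}2$, so that $2|\nabla\mu|\le1+\mu^2$. Apply~(G4) to each
component of $\{|\rho-m|\le\pi\}$ which meets both levels $m\pm\pi$. Let $E$ be the
union of the minimisers, of $\{\rho\le m-\pi\}$, and of the components which meet
only the lower level. On a component $F$ of $\partial E$ the first variation gives
$H=\mu$. The second variation with speed $1$ gives
$\int_F(\dot H-\partial_\nu\mu)\ge0$. By~\eqref{eq:var} and Gauss--Bonnet,
\[
\area(F)\le\int_F\bigl(R+\mu^2-2|\nabla\mu|\bigr)\le2\int_F\kappa\le8\pi .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Fix $b\in(0,1/2)$ such that $ar_0^2/(2b^2)>32\pi$. Let
$0<\epsi\le\min\{b/(8r_0),\,1/(2\pi)\}$; Step~1 imposes one more upper bound on
$\epsi$, depending only on $b$. By Sard's theorem, choose $m$ such that
$m-1/\epsi>\max_K\rho$ and such that $m\pm\pi$ and $m\pm1/\epsi$ are regular values
of $\rho$. Put
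\[
v=1-\epsi^2(\rho-m)^2,\qquad Y=\{v\ge0\},\qquad \hat g=v^{-2}g\ \text{ on }\Int Y .
\]
The band $Y$ is compact and disjoint from $K$. On $Y$ we have $|\nabla v|\le2\epsi$
and $|\Delta v|\le4\epsi$. (Conformal completions of this kind are familiar in
Ricci flow; see Hochard~\cite{Hoc}.)

\medskip\noindent
\emph{Step 1. An admissible path supported in $Y$ joins $g$ to a metric $g_1$ which
is a constant multiple of $\hat g$ on $\{v>b\}$.}

Fix a smooth function $\beta:\RR\to[1,\infty)$ with $\beta(y)=1$ for $y\le0$ and
$\beta(y)=2y/b$ for $y\ge b$. For $s\in[0,1]$ let $V_s=1-s+s\,\beta(v)$ and
$g_s=V_s^{-2}g$. We have $1\le V_s\le C$ and $|\nabla V_s|+|\Delta V_s|\le C\epsi$,
where $C$ depends only on $\beta$. Since $R\ge2$, \eqref{eq:conf} shows that every
$g_s$ is admissible if $\epsi$ is small enough.

\medskip\noindent
\emph{Step 2. Every closed embedded $\hat g$-minimal surface $S$ of $\hat g$-area at
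most $32\pi$ lies in $\{v>b\}$.}

Suppose that $x\in S$ and $v(x)\le b$, and put $r=r_0v(x)/b\le r_0$. Since
$2\epsi r\le v(x)/4$, we have $\frac34v(x)\le v\le\frac54v(x)$ on the $g$-ball
$B(x,r)$. By~\eqref{eq:conf}, the $g$-mean curvature of $S$ in this ball satisfies
$|H|\le4\epsi/v\le1/r$. By~(G2), the $\hat g$-area of $S$ is at least
\[
\frac{16}{25}\,\frac{ar^2}{v(x)^2}\ \ge\ \frac{ar_0^2}{2b^2}\ >\ 32\pi ,
\]
a contradiction.

\medskip\noindent
\emph{Step 3. Every path across $Y$ meets a stable minimal sphere.}

In Steps~3 and~4 areas are measured with $\hat g$. By~\eqref{eq:conf}, the boundary
of $X=\{v\ge\delta\}$ has outward mean curvature $\hat H=\delta H+2|\nabla v|$. As
$0$ is a regular value of $v$, this is positive for small $\delta\in(0,b)$. Fix such
a $\delta$, so that (G3) applies to $(X,\hat g)$.

A \emph{crossing} is a path $\gamma$ in $X$ from $\partial X\cap\{\rho<m\}$ to
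$\partial X\cap\{\rho>m\}$. It has an intersection number with every class in
$H_2(X;\ZZ)$. Call an integral cycle \emph{$\gamma$-minimising} if it has least area
among those whose intersection number with $\gamma$ is non-zero.

The surface $\partial E$ of Lemma~\ref{lem:bubble} has intersection number $\pm1$
with $\gamma$, so one of its components has non-zero intersection number with
$\gamma$. This component lies in $\{v\ge1/2\}$, so its area is at most $32\pi$.
By~(G3), $\gamma$-minimising cycles exist and have area at most $32\pi$.

Any $\gamma$-minimising cycle has least area in its class, so it is a sum as
in~(G3). One of the surfaces in this sum has non-zero intersection number with
$\gamma$. By minimality the cycle is that surface, with multiplicity one. It lies in
$\{v>b\}$ by Step~2, so it is also a stable minimal surface for the admissible metric
$g_1$. Testing stability with $u=1$ in~\eqref{eq:var} gives $\int\kappa>0$, so it is
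a sphere.

\medskip\noindent
\emph{Step 4. A $\gamma$-minimising sphere $S$ and a $\gamma'$-minimising sphere $S'$
are disjoint or equal as sets.}

We use the disc exchange argument of Meeks and Yau~\cite{MY}. Suppose that $S\ne S'$
and that they meet. By unique continuation they share no open set. Near each common
point their intersection therefore consists of finitely many $C^1$ arcs passing
through that point~\cite[\S1]{FHS}. So $S\cap S'$ is a finite graph with all degrees
at least two, and it contains a simple closed curve. This curve cuts each sphere into
two discs. By symmetry we may assume that the smallest of the four, $D$, lies in $S'$.

Write $S=D_1+D_2$ and orient $D$ so that $\partial D=\partial D_1$. Then
\[
S=(D_1-D)+(D_2+D)
\]
is a sum of two cycles, each of area at most that of $S$. One of them has non-zero
intersection number with $\gamma$, hence is $\gamma$-minimising. By Step~3 it is a
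smooth connected minimal surface. It shares an open set with $S$ and another with
$S'$, so $S=S'$ by unique continuation. This is a contradiction.

\medskip\noindent
\emph{Conclusion.}
As $\gamma$ ranges over all crossings, the $\gamma$-minimising spheres represent
finitely many homology classes, by~(G3). Choose one such sphere for each of these
classes and let $\Sigma$ be their union. By Step~4, $\Sigma$ is a finite union of
disjoint spheres. Every crossing has non-zero intersection number with one of them,
and so meets $\Sigma$.

A path from $K$ to $\{\rho\ge m+1/\epsi\}$ contains a crossing. Hence the components
of $M\setminus\Sigma$ which meet $K$ lie in $\{\rho<m+1/\epsi\}$. The closure of
their union is a compact domain $\Omega\supset K$ bounded by spheres of $\Sigma$.
Follow the path of Step~1, and then apply Lemma~\ref{lem:straight} to $g_1$ in
disjoint neighbourhoods of these spheres. The whole path is supported in $Y$. \qed

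\section{Paths of bounded geometry: proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Performing deformations one at a time}

\begin{defi}
An admissible path on $M$ is \emph{scattered} if it is supported in the union of a
locally finite family of pairwise disjoint compact sets, called its \emph{blocks}.
We write $g\sim g'$ if $g$ and $g'$ are joined by a finite concatenation of
scattered paths.
\end{defi}

This is an equivalence relation on admissible metrics, and it is preserved by
pull-back under diffeomorphisms. For a single scattered path, the next lemma is
essentially the reparametrisation trick of~\cite[\S4.1]{BBMM}. By interleaving
several paths, we avoid any assumption on the intermediate metrics, even
completeness.

\begin{lem}\label{lem:serial}
If $g\sim g'$, there is an admissible path $(g_t)_{t\in[0,1]}$ from $g$ to $g'$ such
that each $g_t$ with $t<1$ equals $g$ outside a compact set.
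\end{lem}

\begin{proof}
Let $g^1_s,\dots,g^n_s$, $s\in[0,1]$, be the successive scattered paths. A
\emph{move} is a pair $(i,B)$, where $B$ is a block of the $i$-th path. To perform
it is to add to the current metric the smooth tensor $1_B\,(g^i_s-g^i_0)$, with $s$
running from $0$ to $1$.

Order the moves by the transitive relation generated by $(i,B)\prec(j,B')$ when
$i<j$ and $B\cap B'\neq\emptyset$. Each block meets finitely many others and chains
have at most $n$ terms, so each move has finitely many predecessors. We can therefore
list all moves so that each comes after its predecessors: run through any enumeration,
and for each move append those among its predecessors and itself which are not yet
listed, by increasing $i$. Starting from $g$, perform the $\ell$-th move of the list
during the interval $[1-\frac1\ell,1-\frac1{\ell+1}]$. If the list is finite, stay
constant afterwards.

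Up to any time $t<1$ only a compact set has been affected. Each point $x$ has a
neighbourhood $U$ which meets only blocks containing $x$. There is at most one of
these for each $i$, and their moves are performed by increasing $i$. So on $U$ the
new path is the original concatenation, up to reparametrisation and pauses, and it
equals $g'$ for $t$ near $1$. With $g_1=g'$, it is thus continuous and admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Multiplying a metric by a constant in $(0,1]$ does not change its path component in
$\cR_1^{bg}(M)$. If $M$ is compact, it therefore suffices to multiply the path given
by~(F1) by a small constant. Assume that $M$ is non-compact. After replacing $g,g'$
by $g/2,g'/2$, both metrics have $R\ge2$.

\medskip\noindent
\emph{Alternating spheres.}
We choose an exhaustion $K_1\subset K_2\subset\cdots$ by compact sets inductively.
Given $K_n$, apply Theorem~\ref{thm:B} to $g$ if $n$ is odd and to $g'$ if $n$ is
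even. This gives a domain $\Omega_n\supset K_n$ and a path supported in a compact set
$B_n\subset M\setminus K_n$. Take $K_{n+1}$ so large that its interior contains
$\Omega_n\cup B_n$ and the $g$-ball of radius $n$ about a fixed point.

The $B_n$ are pairwise disjoint and locally finite, and $B_j$ misses
$\partial\Omega_n$ for $j\ne n$. Running all the odd paths simultaneously, and
likewise all the even ones, gives
\[
g\sim\godd,\qquad g'\sim\geven ,
\]
where $\partial\Omega_n$ is straight for $\godd$ when $n$ is odd and for $\geven$
when $n$ is even.

\medskip\noindent
\emph{An intermediate metric.}
Put $\Omega_{-1}=\Omega_0=\emptyset$ and $W_n=\Omega_n\setminus\Int\Omega_{n-1}$.
Attaching caps along the straight boundary shows that
$\cR_+(\widehat\Omega_n)\ne\emptyset$. Each component of $\widehat W_n$ is a connected
summand of a component of $\widehat\Omega_n$. By Theorem~\ref{thm:closed}(a) and the
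uniqueness of prime decompositions~\cite{Mil}, $\cR_+(\widehat W_n)\neq\emptyset$.
Applying Theorem~\ref{thm:A}(i) to each $W_n$, we obtain an admissible metric $h$ on
$M$ which, near $\partial\Omega_n$, equals $\godd$ for odd $n$ and $\geven$ for even
$n$.

\medskip\noindent
\emph{Conclusion.}
Apply Theorem~\ref{thm:A}(ii) to $\godd$ and $h$ on each piece
$\Omega_n\setminus\Int\Omega_{n-2}$ with $n$ odd. The diffeomorphisms fit together
into a diffeomorphism $\Psi$ of $M$, and the paths into a scattered path. Thus
$\godd\sim\Psi^*h$. In the same way, the pieces with $n$ even give
$h\sim\Psi'^*\geven$. With $\Phi=\Psi'\circ\Psi$ we get
\[
g\sim\godd\sim\Psi^*h\sim\Phi^*\geven\sim\Phi^*g' .
\]
Let $g_t$ be the admissible path from $g$ to $\Phi^*g'$ given by
Lemma~\ref{lem:serial}. For $t<1$ the metric $g_t$ equals $g$ outside a compact set,
so it is complete and has bounded geometry. The same holds for $t=1$, since $g_1$ is
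isometric to $g'$. Hence the path lies in $\cR_1^{bg}(M)$. \qed

\begin{rem}
Diffeomorphisms enter only through~(F1). Bamler and Kleiner~\cite{BK} proved the
deeper result that $\cR_+(N)$ is empty or contractible for every closed $3$-manifold
$N$. If one uses it in place of~(F1), every $\psi$ can be taken to be the identity,
and the proof shows that $\cR_1^{bg}(M)$ itself is path-connected when it is
non-empty.
\end{rem}

\appendix

\section{Orientations in the closed case}\label{sec:app}

It is noted in~\cite[Appendix~B]{BBMM} that Marques' proof yields~(F1). Here we
derive (F1) from the statement of Theorem~\ref{thm:closed}, by a variant of his
argument on canonical metrics.

Call two closed connected oriented Riemannian $3$-manifolds with $R>0$
\emph{equivalent} if, after an orientation-preserving diffeomorphism, their metrics
are joined by a path with $R>0$. By~(F2) and~(F3), the Gromov--Lawson connected sum is
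a well-defined, commutative and associative operation on equivalence classes. It
commutes with the reversal of orientation $N\mapsto\overline N$.

The path components of $\cR_+(N)$ are open, so by Theorem~\ref{thm:closed}(b) the group
$\diff(N)$ permutes them transitively. This proves~(F1) unless $N$ has an
orientation-reversing diffeomorphism. If it has one, it suffices to find a single
metric $k$ such that $(N,k)$ is equivalent to $(\overline N,k)$.

By the uniqueness of oriented prime decompositions~\cite{Mil}, the prime summands of
$N$ without orientation-reversing diffeomorphisms then come in pairs $Q,\overline Q$.
Give both members of each pair the same round metric. Each remaining summand has a round
or product metric with an orientation-reversing isometry. This is clear for
$S^2\times S^1$. For spherical space forms it holds because every diffeomorphism is
isotopic to an isometry~\cite[Theorem~3.1]{McC}. The connected sum of these metrics, or
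the round metric if $N=S^3$, is the required $k$.

\end{document}
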